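\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts,thm-restate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\gen}{gen}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XC}{\mathcal{X}^4_C}

\begin{document}

\title{Bounding the genus of a loop in the pants complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Overview}

Islambouli and Klug \cite{IK} associate a closed smooth 4-manifold $\XC(L)$ to each loop $L$ in the pants complex $\mathcal{P}(\Sigma_g)$, and prove that every closed orientable smooth 4-manifold $X$ occurs for some $g$. Their surface is read off from a Kirby diagram and gains a handle at every crossing. This paper is about the least possible $g\geq 1$, which we call $\gen(X)$. For $X\neq S^4$ it is the multisection genus of Islambouli and Naylor \cite{IN}; see \cite{Isl}. It can be surprisingly small: the elliptic surfaces $E(n)_{p,q}$ all have genus at most three \cite{IN}. A loop of genus $g$ gives a handle decomposition with $g$ 1-handles and $g$ 3-handles, so $\gen(X)$ is at least the rank of $\pi_1X$. We know of no earlier way to force the genus to be large, other than counting these handles. One may therefore ask whether the surface in the theorem of \cite{IK} can be chosen knowing only $\pi_1X$. We show that after blowing up it can for a large class of groups, often with an exact value for the genus, and that in general it cannot.

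Throughout, 4-manifolds are closed, connected, smooth and oriented, and homology has integer coefficients. A \textbf{blow-up} of $X$ is its connected sum with one or more copies of $\mathbb{C}P^2$, each with either orientation. The \textbf{stable genus} $\gen_s(X)$ is the least genus of a blow-up of $X$. For a group $G$ and $\alpha\in H_4(G)$, let $\gen(\alpha)$ be the least $h\geq1$ such that $\alpha$ is a possibly empty sum of classes $f_*[Y]$, where $f\colon Y\to BG$ and $\gen(Y)\leq h$. It is finite by \cite{Thom} and \cite{IK}. We write $c\colon X\to B\pi_1X$ for the classifying map. Our first result gives the stable genus to within a factor of two.

\begin{restatable*}{theorem}{stableGenus}
\label{thm:stable}
Let $X$ be a 4-manifold whose fundamental group $\pi$ has rank $r$, and let $h=\gen(c_*[X])$. Then
\[
\max\{r+1,\,h\}\ \leq\ \gen_s(X)\ \leq\ r+h .
\]
In particular, if $c_*[X]=0$ then $\gen_s(X)=r+1$. If $H_4(\pi)$ is finitely generated, then some blow-up of $X$ is given by a loop in $\mathcal{P}(\Sigma)$ for a surface $\Sigma$ depending only on $\pi$.
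\end{restatable*}

The exact value applies whenever $\pi$ is a free, cyclic, surface or knot group, and the last statement applies to all finite, polycyclic and hyperbolic groups. The simply connected case already follows from Wall's stable classification and \cite{IN}. Our main theorem is that the hypothesis on $H_4(\pi)$ cannot be dropped. The genus is not bounded by any function of the fundamental group and the numbers of 1- and 3-handles.

\begin{restatable*}{theorem}{unbounded}
\label{thm:unbounded}
There is a finitely presented group $\Gamma$ of rank two with the following property. For every $g$ there is a 4-manifold $X$ with $\pi_1X\cong\Gamma$, having a handle decomposition with only two 1-handles and two 3-handles, such that $\gen(Y)>g$ for every 4-manifold $Y$ which maps to $X$ with degree one. In particular, $\gen(X)>g$ and $\gen_s(X)>g$.
\end{restatable*}

Rank two is the least possible, since Theorem \ref{thm:stable} gives $\gen_s(X)\leq2$ when $\pi_1X$ is cyclic.

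To prove Theorem \ref{thm:unbounded}, we show that a loop of genus $g$ expresses $c_*[X]$ as a two-parameter family of 2-cycles of bounded size, and then build a group with classes which cannot be expressed in this way. Filling in a family of small cycles one skeleton at a time is the method of Almgren and Gromov for waist inequalities, and Gromov \cite{Gro} has found lower bounds in the same spirit for the topology of the fibers of a map. The new difficulty is to make a single finitely presented group work for all $g$. Our group is a variation on those of Bestvina and Brady \cite{BB}. We detect its homology by summing projections, an idea taken from work on quasi-cocycles by Hull and Osin \cite{HO} and Frigerio, Pozzetti and Sisto \cite{FPS}.

We also determine, with no blowing up, which fundamental groups occur on a given surface. In contrast with the realization results of Aranda for trisections \cite{Ara} and Korkmaz for Lefschetz fibrations \cite{Kor}, the relations play no role.

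\begin{restatable*}{proposition}{groups}
\label{prop:groups}
A finitely presented group is the fundamental group of $\XC(L)$ for some loop $L$ in $\mathcal{P}(\Sigma_g)$ if and only if it has rank at most $g-1$ or is free of rank $g$.
\end{restatable*}

Our lower bounds depend only on $\pi_1X$ and $c_*[X]$. They do not decide whether $\gen(X)$ itself is bounded among simply connected 4-manifolds, and we leave that question open.

\section{Loops and handlebodies}

We recall the construction of \cite{IK}. Let $\Sigma=\Sigma_g$. A vertex of $\mathcal{P}(\Sigma)$ is a pants decomposition, and it determines a handlebody in which its curves bound disks. The ends of an A-edge determine the same handlebody, and any two vertices which determine the same handlebody are joined by A-edges \cite{Luo}. The ends of an S-edge determine handlebodies which are \textbf{S-related}, meaning that they have cut systems $\{a,c_2,\dots,c_g\}$ and $\{b,c_2,\dots,c_g\}$ in which $a$ and $b$ cross once. Conversely, two such cut systems can be completed to the ends of an S-edge.

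We may therefore describe a loop $L$ by a sequence of handlebodies $H_0,H_1,\dots,H_n=H_0$ in which consecutive terms are equal or S-related. The manifold $X=\XC(L)$ is a union of wedges $W_1,\dots,W_n$, where $W_i$ is the copy of $\natural^{g}(S^1\times B^3)$ or $\natural^{g-1}(S^1\times B^3)$ bounded by $H_{i-1}\cup_\Sigma H_i$. Repeating a term of the sequence does not change $X$. We orient the pieces so that $\partial H_i=\Sigma$ and $\partial W_i=H_i-H_{i-1}$.

Fix a base point on $\Sigma$, put $\Pi=\pi_1\Sigma$, and let $K_i$ be the kernel of $\Pi\to\pi_1H_i$. By van Kampen's theorem,
\begin{equation}\label{eq:pi1}
\pi_1H_i=\Pi/K_i,\qquad \pi_1W_i=\Pi/K_{i-1}K_i,\qquad \pi_1X=\Pi/K_1K_2\cdots K_n .
\end{equation}
The first two of these groups are free.

\begin{lemma}\label{lem:basic}
Let $L$ be a loop in $\mathcal{P}(\Sigma_g)$ starting at $H_0$, and let $X=\XC(L)$.
\begin{enumerate}
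\item[(a)] If $L$ has no S-edge, then $X\cong\#^g(S^1\times S^3)$. Otherwise $\pi_1X$ has rank at most $g-1$.
\item[(b)] If $L$ has an S-edge, then every blow-up of $X$ is given by a loop in $\mathcal{P}(\Sigma_g)$.
\item[(c)] If $L'$ is a loop in $\mathcal{P}(\Sigma_{g'})$ starting at $H_0'$, then $X\#\XC(L')$ is given by a loop in $\mathcal{P}(\Sigma_{g+g'})$ starting at $H_0\natural H_0'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there is no S-edge then $X$ is the double of $H_0\times I$. Otherwise some $\pi_1W_i$ has rank $g-1$, and it surjects onto $\pi_1X$ by \eqref{eq:pi1}. This proves (a).

An S-move from $a$ to $b$ takes place in a punctured torus, and can be replaced by two S-moves through the curve $a+b$ or the curve $a-b$. This pushes $L$ across one of two oppositely oriented 3S-triangles. By \cite[Section 4]{IK}, one choice adds a summand $\mathbb{C}P^2$ and the other adds $\overline{\mathbb{C}P}^2$. Iterating gives (b).

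For (c), insert repetitions so that the two sequences have the same length and never change at the same step. Form the connected sum in small balls centered on the two surfaces. The result is the manifold of the sequence $H_i\natural H_i'$.
\end{proof}

On the torus, a loop which crosses one edge and comes back gives $S^4$. So by (c), $X$ is given by a loop in $\mathcal{P}(\Sigma_g)$ for every $g\geq\gen(X)$.

\section{The fundamental class of a loop}

If a group $G$ acts on a set $V$, let $C_k(V;G)$ be the free abelian group on the $G$-orbits of tuples $(x_0,\dots,x_k)\in V^{k+1}$, with the usual boundary map. When the action is free, this complex computes $H_*(G)$. We write $C_*(G)=C_*(G;G)$ for the bar complex. The \textbf{norm} $\|\cdot\|$ of a chain is the sum of the absolute values of its coefficients. A homomorphism induces a map of bar complexes which does not increase norms. We use the same symbol for a chain in a quotient of $\Pi$ and for its image in a further quotient.

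\begin{lemma}\label{lem:class}
Let $L$ be the loop $H_0,\dots,H_n=H_0$. There are chains $z\in C_2(\Pi)$, $y_i\in C_3(\Pi/K_i)$ and $w_i\in C_4(\Pi/K_{i-1}K_i)$, indexed by $i\in\Z/n$, such that $z$ is a cycle representing $[\Sigma]$ and
\[
\partial y_i=z,\qquad \partial w_i=y_i-y_{i-1}.
\]
For every such choice, $\sum_i w_i$ is a cycle representing $c_*[\XC(L)]$.
\end{lemma}

\begin{proof}
Triangulate $\XC(L)$ so that $\Sigma$, the $H_i$ and the $W_i$ are subcomplexes, and order the vertices. Join each vertex to the base point by a path in the smallest of these pieces containing it. Each simplex of a piece then determines a basis element of the bar complex of its fundamental group, compatibly with inclusions. The fundamental chains of the pieces give one choice of $z,y_i,w_i$, and for this choice the conclusion holds.

Let $z',y_i',w_i'$ be another choice, and write $z'-z=\partial y$ with $y\in C_3(\Pi)$. Free groups have no homology above degree one, so $y_i'-y_i-y=\partial u_i$ for some $u_i\in C_4(\Pi/K_i)$. For the same reason the cycle $w_i'-w_i-u_i+u_{i-1}$ is a boundary. Summing over $i$ shows that $\sum w_i'$ and $\sum w_i$ are homologous.
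\end{proof}

Fix a handlebody $H$ and a homomorphism $\psi\colon\pi_1H\to G$. A loop $L$ starting at $H$ \textbf{kills} $u\in\pi_1H$ if $u$ is trivial in $\pi_1\XC(L)$. We call $L$ a \textbf{$\psi$-loop} if everything it kills lies in $\ker\psi$. In that case $\psi$ descends to $\pi_1\XC(L)$, and we write $[L]\in H_4(G)$ for the image of the fundamental class. By \eqref{eq:pi1}, the concatenation $LL'$ of two $\psi$-loops is a $\psi$-loop which kills everything killed by $L$ or $L'$. Applying Lemma \ref{lem:class} with the same $z$ and $y_0$ for both loops gives
\begin{equation}\label{eq:add}
[LL']=[L]+[L'],\qquad [L^{-1}]=-[L].
\end{equation}
Thus we can add classes and impose relations without raising the genus.

\begin{lemma}\label{lem:realize}
Let $G$ be a finitely presented group of rank $r$, let $\alpha\in H_4(G)$, and let $g\geq r+\gen(\alpha)$. Then there is a loop $L$ in $\mathcal{P}(\Sigma_g)$, containing an S-edge, and an isomorphism $\pi_1\XC(L)\to G$ taking $c_*[\XC(L)]$ to $\alpha$.
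\end{lemma}

\begin{proof}
Put $h=g-r\geq1$. Let $H$ have genus $g$, and let $x_1,\dots,x_r,t_1,\dots,t_h$ be a basis of $\pi_1H$. Let $\psi$ send the $x_i$ to generators of $G$ and the $t_j$ to $1$. Its kernel is normally generated by the $t_j$ and finitely many words $\rho$ in the $x_i$.

Every automorphism $\theta$ of $\pi_1H$ is induced by a diffeomorphism of $H$ fixing the base point \cite{Gri}. This diffeomorphism carries a $\psi\theta$-loop $L$ to a $\psi$-loop, which we call $\theta L$. We have $[\theta L]=\pm[L]$, and $\theta L$ kills $\theta(u)$ whenever $L$ kills $u$.

Suppose that $f\colon Y\to BG$ and $\gen(Y)\leq h$. Lemma \ref{lem:basic} gives a loop $L_Y$ for $Y\,\#^r(S^1\times S^3)$ starting at $H$, in which the $t_j$ generate $\pi_1Y$ and the $x_i$ generate the other free factors. Choose words $u_j$ in the $x_i$ with $\psi(u_j)=f_*(t_j)$. Let $\theta$ fix the $x_i$ and send $t_j$ to $t_ju_j$. Then $L_Y$ is a $\psi\theta$-loop with class $\pm f_*[Y]$, so $\theta L_Y$ or its reverse is a $\psi$-loop with class $f_*[Y]$. By \eqref{eq:add}, there is a $\psi$-loop $L_\alpha$ with class $\alpha$.

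It remains to correct the fundamental group. The loop $L_0=L_{S^4}$ is a $\psi$-loop with class zero, which contains an S-edge and kills every $t_j$. For each relator $\rho$, let $\theta_\rho$ send $t_1$ to $t_1\rho$ and fix the rest of the basis. Since $\psi\theta_\rho=\psi$, the loop $\theta_\rho L_0$ is a $\psi$-loop with class zero, and it kills $t_1\rho$. Let $L$ be the concatenation of $L_\alpha$, $L_0$ and all the $\theta_\rho L_0$. It has class $\alpha$ and kills exactly $\ker\psi$.
\end{proof}

\groups

\begin{proof}
The condition is necessary by Lemma \ref{lem:basic}(a). The constant loop realizes the free group of rank $g$, and Lemma \ref{lem:realize} with $\alpha=0$ realizes the other groups.
\end{proof}

We will use the following theorem of Kreck \cite{Kre}, which is also proved in \cite[Section 2]{KPT}. If an isomorphism $\pi_1X\to\pi_1X'$ takes $c_*[X]$ to $c_*[X']$, then $X$ and $X'$ have diffeomorphic blow-ups.

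\stableGenus

\begin{proof}
A blow-up of $X$ has $b_2>0$, so its genus is at least $r+1$ by Lemma \ref{lem:basic}(a). It maps to $X$ with degree one, so its genus is also at least $h$.

For the upper bound, Lemma \ref{lem:realize} gives a loop in $\mathcal{P}(\Sigma_{r+h})$, containing an S-edge, whose manifold $X'$ has the same fundamental group and fundamental class as $X$. By Kreck's theorem, some blow-up of $X$ is a blow-up of $X'$. By Lemma \ref{lem:basic}(b), its genus is at most $r+h$.

Finally, $\gen(0)=1$, and the classes of genus at most a given number form a subgroup of $H_4(\pi)$. So if $H_4(\pi)$ is finitely generated, $h$ is at most the largest genus of a generator.
\end{proof}

\section{The mapping class group and the width of a class}

We now extract an algebraic consequence of having small genus. Say that $\alpha\in H_4(G)$ has \textbf{width at most $N$} if there are
\begin{itemize}
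\item a chain complex $B_2\to B_1\to B_0\to0$ of free abelian groups with chosen bases, possibly infinite,
\item homomorphisms $\zeta\colon B_i\to C_{i+2}(G)$ for $i=0,1,2$, with $\partial\zeta=\zeta\partial$, and
\item a cycle $\beta\in B_2$ such that $\zeta(\beta)$ represents $\alpha$,
\end{itemize}
such that $\|\partial b\|\leq N$ and $\|\zeta(b)\|\leq N$ for every basis element $b$. There is no restriction on $\|\beta\|$. One should think of $\beta$ as a surface which parametrizes a family of small 2-cycles.

\begin{lemma}\label{lem:width}
The classes of width at most $N$ form a subgroup of $H_4(G)$, and group homomorphisms do not increase width. If $G'\leq G$ has index $n$, the transfer $H_4(G)\to H_4(G')$ takes classes of width at most $N$ to classes of width at most $nN$.
\end{lemma}

\begin{proof}
For the first two claims, take direct sums of the complexes $B_*$, and compose $\zeta$ with the induced map of bar complexes. The transfer is induced by the chain map $C_*(G)\to C_*(G;G')$ which sends a $G$-orbit to the sum of the $n$ $G'$-orbits in it, followed by the map to $C_*(G')$ given by any $G'$-equivariant map $G\to G'$. This multiplies norms by at most $n$.
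\end{proof}

\begin{proposition}\label{prop:width}
For every $g$ there is a number $N(g)$ such that, for every group $G$, each $\alpha\in H_4(G)$ with $\gen(\alpha)\leq g$ has width at most $N(g)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:width}, it suffices to treat $c_*[X]\in H_4(\pi_1X)$, where $X$ is given by a loop in $\mathcal{P}(\Sigma_g)$. We first make finitely many choices which depend only on $g$.

Let $\mathcal{M}$ be the group of automorphisms of $\Pi$ acting trivially on $H_2(\Pi)$. This is the mapping class group of the pointed surface, and it is finitely presented \cite{FM}. By the change of coordinates principle, it acts transitively on kernels of handlebodies, and on ordered pairs of kernels of S-related handlebodies. Fix such a pair $(K,\tau K)$, with $\tau\in\mathcal{M}$. The stabilizer $\mathcal{M}_K$ of $K$ is finitely generated, since modulo inner automorphisms it is the handlebody group, which is finitely generated \cite{Suz}. Let $T$ consist of $\tau$ and a finite symmetric generating set of $\mathcal{M}_K$. Choose a finite presentation of $\mathcal{M}$ whose generators include $T$. Let $\mathcal{C}$ be its Cayley 2-complex, and let $e_s$ be the edge from $1$ to a generator $s$.

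The cellular chain groups $C_i(\mathcal{C})$ are free $\Z\mathcal{M}$-modules of finite rank. Define $\mathcal{M}$-equivariant maps $\zeta\colon C_i(\mathcal{C})\to C_{i+2}(\Pi)$ commuting with $\partial$, as follows. Send the vertex $1$ to a cycle $z$ representing $[\Sigma]$. Send $e_s$ to a chain with boundary $sz-z$. Extend over one 2-cell in each orbit, which is possible because $H_3(\Pi)=0$. Next choose $y\in C_3(\Pi/K)$ with $\partial y=z$. For $s\in T$ the group $\Pi/K(sK)$ is free, so we may choose $w_s\in C_4(\Pi/K(sK))$ with
\[
\partial w_s=sy-y-\zeta(e_s).
\]
Let $N(g)\geq3$ bound the norms of $y$, of the $w_s$, and of $\partial b$ and $\zeta(b)$ for all cells $b$ of $\mathcal{C}$. Such a bound exists because $\mathcal{M}$ preserves norms and has finitely many orbits of cells.

Now let $L$ be a loop. If a kernel $K'$ is S-related to $mK$, then $K'=m'\tau K$ for some $m'\in m\mathcal{M}_K$. So after inserting repetitions, the kernels of $L$ have the form
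\[
K_i=m_iK,\qquad\text{where } m_i=m_{i-1}s_i,\quad s_i\in T,\quad m_n=m_0 .
\]
The edges $\varepsilon_i=m_{i-1}e_{s_i}$ form a closed path in the simply connected complex $\mathcal{C}$. Choose $\delta\in C_2(\mathcal{C})$ with $\partial\delta=\sum\varepsilon_i$. Form $B_*$ from $C_*(\mathcal{C})$ by adding basis elements $a_i\in B_1$ and $b_i\in B_2$ for $i\in\Z/n$, and set
\[
\partial a_i=m_i,\qquad \partial b_i=a_i-a_{i-1}-\varepsilon_i,\qquad
\zeta(a_i)=m_iy,\qquad \zeta(b_i)=m_{i-1}w_{s_i}.
\]
Here $m_iy\in C_3(\Pi/K_i)$ and $m_{i-1}w_{s_i}\in C_4(\Pi/K_{i-1}K_i)$. After projecting all values of $\zeta$ to $C_*(\pi_1X)$, we have $\partial\zeta=\zeta\partial$, and the required norms are at most $N(g)$. The chain $\beta=\delta+\sum b_i$ is a cycle.

To identify $\zeta(\beta)$, put $y_i=m_iy-\zeta(\varepsilon_1+\dots+\varepsilon_i)$ for $0\leq i<n$. Put $w_i=m_{i-1}w_{s_i}$ for $0<i<n$, and $w_n=m_{n-1}w_{s_n}+\zeta(\delta)$. Then $\partial y_i=m_0z$ and $\partial w_i=y_i-y_{i-1}$, with indices modulo $n$. By Lemma \ref{lem:class}, $\zeta(\beta)=\sum w_i$ represents $c_*[X]$.
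\end{proof}

\section{An explicit group}

In this section we construct a finitely presented group $G$ such that $H_4(G)$ contains classes of arbitrarily large width.

\subsection{The construction}

Let $Q$ be the kernel of the homomorphism $F_2\times F_2\times F_2\times F_2\to\Z$ which sends all eight generators to $1$. It is torsion-free and finitely presented, and it is of type $FP_3$ but not $FP_4$ \cite{Bie,BB}. Give $Q$ a left-invariant word metric. The Rips complex $R_D$ has as simplices the nonempty subsets of $Q$ of diameter at most $D$.

Brown's criterion \cite[Theorem 2.2]{Bro2} says that $Q$ is of type $FP_n$ if and only if, for all $i<n$ and all $d$, the map $\widetilde H_i(R_d)\to\widetilde H_i(R_D)$ vanishes for some $D\geq d$. This must fail for $i=3$ and some $d$, and then it fails for all larger $d$. Also, $R_d$ is simply connected for large $d$, since $Q$ is finitely presented. We fix $d$ so that $R=R_d$ is simply connected and
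\begin{equation}\label{eq:essential}
H_3(R)\to H_3(R_D)\ \text{ is nonzero for every } D\geq d.
\end{equation}

Since $F_2$ embeds in $SL_2(\Z)$, we may regard $Q$ as a subgroup of $GL_8(\Z)$. Put $Q^{\pm}=\{\pm q: q\in Q\}\cong Q\times\Z/2$. Let $M$ be the additive group of $8\times8$ integer matrices, with basis $E_1,\dots,E_{64}$, and let $I\in M$ be the identity matrix. Consider the right-angled Artin group
\[
A=\big\langle\, x_{v,i}\ \ (v\in Q,\ 1\leq i\leq64)\ \big|\ [x_{u,i},x_{v,j}]=1\text{ whenever }\operatorname{dist}(u,v)\leq d\,\big\rangle .
\]
We call $v$ the \textbf{label} of the letters $x_{v,i}^{\pm1}$. The element $\pm q\in Q^\pm$ acts on $A$ by $x_{v,i}\mapsto x_{qv,i}^{\pm1}$. The homomorphism
\[
\lambda\colon A\to M,\qquad \lambda(x_{v,i})=vE_i,
\]
is equivariant for this action and left multiplication on $M$. We define
\[
A_0=\ker\lambda,\qquad G=A_0\rtimes Q^\pm .
\]

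The group $G$ acts on the Cayley graph of $A$, with $A_0$ acting by left multiplication and $Q^\pm$ by automorphisms. Each element of $G$ changes all the labels by one left translation of $Q$, which is an isometry.

For a simplex $\sigma$ of $R$, let $A_\sigma$ be the free abelian subgroup generated by the letters with labels in $\sigma$, and put $A_\emptyset=1$. For each vertex $v$, the map $\lambda\colon A_v\to M$ is an isomorphism. Let $b_v\in A_v$ be the element with $\lambda(b_v)=I$, and take $o=b_1$ as a base vertex of the Cayley graph. If $\gamma\in G$, then $\lambda(\gamma o)$ is the image of $\gamma$ in $Q^\pm$. Hence
\begin{equation}\label{eq:free}
\text{$o$ has trivial stabilizer in $G$, and $\lambda(G\cdot o)\subset GL_8(\Z)$.}
\end{equation}

\begin{lemma}\label{lem:fp}
The group $G$ is finitely presented, and the square of every element of $A_0$ lies in $[G,G]$.
\end{lemma}

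\begin{proof}
Let $Z$ be the order complex of the poset of cosets $aA_\sigma$, where $\sigma$ is empty or a simplex of $R$. This is the Davis complex of $A$ viewed as a graph product of the groups $A_v$, and it is contractible \cite{Dav}. Let $Z'$ be the subcomplex spanned by the cosets with $\sigma\neq\emptyset$. The remaining vertices $\{a\}$ are pairwise non-adjacent, and the link of each is the barycentric subdivision of $R$. So $Z$ is obtained from $Z'$ by attaching cones on simply connected subcomplexes, and therefore $Z'$ is simply connected.

Let $F\subset Z'$ be spanned by the vertices $A_\sigma$. For $\sigma\neq\emptyset$ we have $\lambda(A_\sigma)=M$, so $A=A_0A_\sigma$. Applying this to the smallest coset in a chain shows that every simplex of $Z'$ is an $A_0$-translate of a simplex of $F$. Since $Q$ acts cocompactly on $R$, the group $G$ acts cocompactly on $Z'$. The stabilizer of the vertex $A_\sigma$ is $(A_0\cap A_\sigma)\rtimes\{\pm I\}$, so all cell stabilizers are finitely generated and virtually abelian. A group which acts cocompactly on a simply connected complex, with finitely presented vertex stabilizers and finitely generated edge stabilizers, is finitely presented \cite{Bro1}.

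Since $Z'$ is connected, $A_0$ is generated by the elements $a\in A_0$ with $aF\cap F\neq\emptyset$. Such an element fixes a vertex of $F$, so it lies in some $A_\sigma$, where conjugation by $-I$ inverts it. Thus the image of $A_0$ in $G/[G,G]$ has exponent at most two.
\end{proof}

\subsection{Projections}

We use three standard facts about right-angled Artin groups; see \cite{HM,Cha}. A \textbf{swap} interchanges two adjacent commuting letters of a word. First, a word is geodesic if and only if no sequence of swaps places a letter next to its inverse. Second, any two geodesic words for the same element differ by swaps. In particular, only finitely many geodesics join two given vertices. Third, the Cayley graph is the 1-skeleton of a CAT(0) cube complex, so any three vertices have a median, which is a vertex lying on a geodesic between each two of them.

For distinct $p,x\in A$, let $J_p(x)\subset Q$ be the set of labels of first letters of geodesic words for $p^{-1}x$. Two letters which can both come first must commute, so $J_p(x)$ is a nonempty set of diameter at most $d$.

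\begin{lemma}\label{lem:cut}
If $\operatorname{dist}(J_p(x),J_p(y))>d$, then every geodesic from $x$ to $y$ passes through $p$.
\end{lemma}

\begin{proof}
Consider the words $uw$, where $u$ is a geodesic word for $x^{-1}p$ and $w$ is one for $p^{-1}y$. The last letter of $u$ has its label in $J_p(x)$, and the first letter of $w$ has its label in $J_p(y)$. So these letters neither commute nor cancel. This set of words is therefore closed under swaps, and none of them has a letter next to its inverse. Hence it is the set of all geodesic words for $x^{-1}y$.
\end{proof}

\begin{lemma}\label{lem:count}
Given $x,y,z\in A$, there are at most four vertices $p\notin\{x,y,z\}$ such that the sets $J_p(x),J_p(y),J_p(z)$ are pairwise different and their union has diameter greater than $4d$.
\end{lemma}

\begin{proof}
Let $m$ be the median of $x,y,z$, and let $p\neq m$ be such a vertex. Two of the three sets are more than $2d$ apart. By Lemma \ref{lem:cut}, $p$ lies on every geodesic between the two corresponding points, including one through $m$. After renaming, these points are $x$ and $y$, and $p$ lies on a geodesic from $x$ to $m$. Then $m$ lies on geodesics from $p$ to $y$ and from $p$ to $z$, so $J_p(m)\subset J_p(y)\cap J_p(z)$. It follows that $J_p(x)$ and $J_p(z)$ are more than $d$ apart. Thus $p$ lies on every geodesic from $x$ to $y$ and on every geodesic from $x$ to $z$.

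Suppose that two of our vertices $p$ and $p'$ have this last property, with $p$ nearer to $x$. Then every geodesic from $p$ to $y$ or $z$ passes through $p'$, so $J_p(y)=J_p(p')=J_p(z)$, a contradiction. So apart from $m$, there is at most one of our vertices for each choice of the point playing the role of $x$.
\end{proof}

Choose a total order on $Q$, and define $\nu\colon A\to Q\cup\{\infty\}$ by $\nu(o)=\infty$ and $\nu(x)=\min J_o(x)$ for $x\neq o$. Let $\Delta$ be the full simplex on $Q\cup\{\infty\}$, which contains every $R_D$. We use oriented simplicial chains in $\Delta$, so a symbol $[v_0,\dots,v_k]$ with a repeated vertex is zero. The simplices outside $R_D$ are a basis of $C_*(\Delta,R_D)$ and define its norm. Put
\[
\Phi(x_0,\dots,x_k)=\sum_{\gamma\in G}\,[\nu(\gamma x_0),\dots,\nu(\gamma x_k)]\ \in\ C_k(\Delta,R_{4d}).
\]

\begin{lemma}\label{lem:Phi}
This formula defines a chain map $\Phi\colon C_*(A;G)\to C_*(\Delta,R_{4d})$. In degrees $2$, $3$ and $4$, it multiplies norms by at most $45$.
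\end{lemma}

\begin{proof}
By \eqref{eq:free}, $\gamma$ is determined by the vertex $p=\gamma^{-1}o$. Suppose that the term of $\gamma$ is nonzero and that $p$ is none of the $x_i$. The vertices $\nu(\gamma x_i)$ are then distinct, and two of them are more than $4d$ apart. The sets $J_o(\gamma x_i)$ are the images of the sets $J_p(x_i)$ under a single isometry of $Q$. So the sets $J_p(x_i)$ are pairwise different, and the union of some two of them has diameter greater than $4d$.

By Lemma \ref{lem:cut}, $p$ lies on a geodesic between two of the $x_i$, so the sum is finite. Each term commutes with $\partial$ and the sum is $G$-invariant, so $\Phi$ is a chain map. If $k\geq2$, then $p$ is one of the vertices counted by Lemma \ref{lem:count} for some three of the $x_i$. So there are at most $(k+1)+4\binom{k+1}{3}$ nonzero terms, which is at most $45$ for $k\leq4$.
\end{proof}

The orbit map $\gamma\mapsto\gamma o$ gives a chain map $C_*(G)\to C_*(A;G)$ which does not increase norms. Composing it with $\Phi$, we obtain for each $D\geq4d$ a homomorphism
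\[
\Theta_D\colon H_4(G)\longrightarrow H_4(\Delta,R_D)\xrightarrow{\ \partial\ } H_3(R_D).
\]

\subsection{Classes of bounded width}

\begin{lemma}\label{lem:fill}
Let $k\geq2$ and $n\geq1$. A cycle in $C_k(\Delta,R_D)$ of norm at most $n$ becomes, in $C_*(\Delta,R_{(k+1)nD})$, the boundary of a chain of norm at most $(k+2)n$.
\end{lemma}

\begin{proof}
Lift the cycle to a chain $u\in C_k(\Delta)$ of the same norm. Then $\partial u$ is a cycle in $R_D$ of positive dimension and of norm at most $(k+1)n$. Each component of its support carries a cycle, and has vertex set of diameter at most $(k+1)nD$. Cone each of these cycles to one of its own vertices. This gives $u'\in C_k(R_{(k+1)nD})$ with $\partial u'=\partial u$ and $\|u'\|\leq(k+1)n$. The cone from $\infty$ on the cycle $u-u'$ is the required chain.
\end{proof}

\begin{proposition}\label{prop:vanish}
For every $N$ there is a $D\geq4d$ such that $\Theta_D$ vanishes on all classes of width at most $N$.
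\end{proposition}

\begin{proof}
Let $B_*,\zeta,\beta$ show that $\alpha$ has width at most $N$. Composing $\zeta$ with the orbit map and $\Phi$ gives maps $\xi\colon B_i\to C_{i+2}(\Delta,R_{4d})$ which commute with $\partial$. By Lemma \ref{lem:Phi}, $\|\xi(b)\|\leq45N$ for every basis element $b$.

For $i=0,1,2$ in turn, we construct $\eta\colon B_i\to C_{i+3}(\Delta,R_{D_i})$ with $\partial\eta=\xi-\eta\partial$ and with $\|\eta(b)\|\leq n_i$ on basis elements, where $D_i$ and $n_i$ depend only on $N$. Start with $B_{-1}=0$, $D_{-1}=4d$ and $n_{-1}=0$. For a basis element $b\in B_i$, the chain $\xi(b)-\eta(\partial b)$ is by induction a cycle in $C_{i+2}(\Delta,R_{D_{i-1}})$ of norm at most $45N+Nn_{i-1}$. Lemma \ref{lem:fill} provides $\eta(b)$, together with $D_i$ and $n_i$.

Since $\partial\beta=0$, we have $\xi(\beta)=\partial\eta(\beta)$ in $C_4(\Delta,R_{D_2})$. Thus $\Theta_{D_2}(\alpha)=0$.
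\end{proof}

\subsection{Classes of large width}

\begin{proposition}\label{prop:onto}
For every 3-cycle $\omega$ in $R$, there is a class $\alpha$ in the image of $H_4([G,G])\to H_4(G)$ such that $\Theta_D(\alpha)=[\omega]$ for all $D\geq4d$.
\end{proposition}

\begin{proof}
Let $A'$ be the subgroup generated by the squares of elements of $A_0$. It is normal in $A$, it acts freely on $A$, and it lies in $[G,G]$ by Lemma \ref{lem:fp}. Put $a_v=b_v^2$. If $u$ and $v$ are adjacent in $R$, then $a_ua_v^{-1}=(b_ub_v^{-1})^2\in A'$. Since $R$ is connected, all the $a_v$ have the same image in $A/A'$.

For $x\in A$ and an oriented simplex $\sigma=[v_1,\dots,v_k]$ of $R$, consider the triangulated cube
\[
\Box(x;\sigma)=\sum_{\mu\in S_k}\operatorname{sgn}(\mu)\,\big(x,\ xa_{v_{\mu(1)}},\ \dots,\ xa_{v_{\mu(1)}}\cdots a_{v_{\mu(k)}}\big)\ \in\ C_k(A;A').
\]
It changes sign with the orientation of $\sigma$, and we extend it linearly in $\sigma$. If $\sigma_i$ is the face omitting $v_i$, its boundary is
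\[
\sum_{i=1}^k(-1)^{i-1}\big(\Box(xa_{v_i};\sigma_i)-\Box(x;\sigma_i)\big).
\]
Since $\Box(x;\sigma)$ depends on $x$ only through its image in $A/A'$, this equals $\Box(xa_1;\partial\sigma)-\Box(x;\partial\sigma)$. So $\Box(o;\omega)$ is a 4-cycle, and it defines a class in $H_4(A')$. Let $\alpha$ be the image of this class in $H_4(G)$. Then $\Theta_D(\alpha)$ is the boundary of the relative cycle $\Phi(\Box(o;\omega))$.

We compute $\Phi(\Box(o;\sigma))$ for a 3-simplex $\sigma$. The vertices of this cube are the elements $x_U=o\prod_{v\in U}a_v$ for $U\subset\sigma$, and $\lambda(x_U)=(2|U|+1)I$. By \eqref{eq:free}, the only one in the orbit $G\cdot o$ is $o$ itself.

Let $\gamma\neq1$, so that $p=\gamma^{-1}o$ is not a vertex of the cube. Suppose that $J_p(x_U)$ and $J_p(x_V)$ are more than $d$ apart. By Lemma \ref{lem:cut}, $p$ lies on a geodesic from $x_U$ to $x_V$. But all labels on such a geodesic lie in $\sigma$, so both sets meet $\sigma$, a contradiction. Therefore the points $\nu(\gamma x_U)$ are all within $3d$ of each other, and $\gamma$ contributes zero in $C_4(\Delta,R_{4d})$.

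For $\gamma=1$, we have $\nu(o)=\infty$, and $J_o(x_U)=U$ when $U\neq\emptyset$. Write $\sigma=[v_1,\dots,v_4]$ with $v_1>\dots>v_4$. The term of $\mu$ has a repeated vertex unless $\mu$ is the identity, so $\Phi(\Box(o;\sigma))=[\infty,v_1,\dots,v_4]$. Hence $\Phi(\Box(o;\omega))$ is the cone from $\infty$ on $\omega$, whose boundary is $\omega$.
\end{proof}

\section{Rank}

By \eqref{eq:essential} and Propositions \ref{prop:vanish} and \ref{prop:onto}, the group $G$ has classes of arbitrarily large width. It remains to lower the rank. We use the wreath product construction of B.~H. and H.~Neumann \cite{NN}, together with the following theorem of Bridson, Howie, Miller and Short \cite{BHMS}. A subgroup of a product of finitely many finitely presented groups is finitely presented if its projection to every pair of factors has finite index.

We regard $G^n$ as the group of functions $\Z/n\to G$, and write $G\wr\Z/n=G^n\rtimes\langle\kappa\rangle$, where $\kappa$ shifts the coordinates.

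\begin{lemma}\label{lem:two}
For some $n$ there is an $f\in G^n$ such that $\Gamma=\langle f,\kappa\rangle$ is finitely presented and contains the copy of $[G,G]$ in coordinate $0$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_k$ be a list of generators of $G$ in which each appears twice, and let $n=2^{k+1}$. The differences $2^j-2^i$, for $i\neq j$ in $\{1,\dots,k\}$, are distinct and nonzero modulo $n$. Put $f(2^i)=\gamma_i$, and let $f$ be trivial elsewhere. The group $\Gamma_0=\Gamma\cap G^n$ has index $n$ in $\Gamma$, and contains the shifts $f_i(t)=f(t+2^i)$. We have $f_i(0)=\gamma_i$, while for each $t\neq0$ at most one $f_i(t)$ is nontrivial.

It follows that $[f_i,f_j]$ is supported in coordinate $0$, with value $[\gamma_i,\gamma_j]$. Since $\Gamma_0$ surjects onto that coordinate, it contains the normal closure $[G,G]$ of these values. For $t\neq0$, the $f_i$ which are trivial at $t$ still generate $G$ in coordinate $0$. So the projection of $\Gamma_0$ to the coordinates $(0,t)$ contains $G\times1$. By shifting, $\Gamma_0$ surjects onto every pair of coordinates. Thus $\Gamma_0$ is finitely presented, and so is $\Gamma$.
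\end{proof}

\unbounded

\begin{proof}
Take $n$, $\Gamma$ and $\Gamma_0$ as in Lemma \ref{lem:two}. Given $g$, let $D$ be the number which Proposition \ref{prop:vanish} provides for the width $nN(g)$. By \eqref{eq:essential} and Proposition \ref{prop:onto}, there is a class in $H_4([G,G])$ whose image $\alpha\in H_4(G)$ has $\Theta_D(\alpha)\neq0$. Let $\alpha_0\in H_4(\Gamma_0)$ and $\hat\alpha\in H_4(\Gamma)$ be its images under the inclusion in coordinate $0$.

Since $\Gamma_0$ is normal, the transfer of $\hat\alpha$ to $\Gamma_0$ is the sum of the $n$ shifts of $\alpha_0$. Projection to coordinate $0$ sends $\alpha_0$ to $\alpha$ and the other shifts to zero. If $\gen(\hat\alpha)\leq g$, then $\alpha$ has width at most $nN(g)$ by Proposition \ref{prop:width} and Lemma \ref{lem:width}. This contradicts $\Theta_D(\alpha)\neq0$, so $\gen(\hat\alpha)>g$. In particular $H_4(\Gamma)\neq0$, so $\Gamma$ is not cyclic and has rank exactly two.

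By Lemma \ref{lem:realize}, there is a 4-manifold $X$ with $\pi_1X=\Gamma$ and $c_*[X]=\hat\alpha$. Take a handle decomposition with one 0-handle and one 4-handle. Add two cancelling pairs of 1- and 2-handles, and slide the new 1-handles over the old ones until they represent $f$ and $\kappa$. Then slide the old 1-handles over the new ones until they all represent the identity. Surgery on the circle through such a 1-handle replaces it by a 2-handle and leaves the other handles in place. Since the circle is null-homotopic, this changes $X$ by connected sum with an $S^2$-bundle over $S^2$, which preserves $\pi_1X$ and $c_*[X]$. Do this for all the old 1-handles, then turn the decomposition upside down and repeat. Now $X$ has two 1-handles and two 3-handles.

If $Y\to X$ has degree one, then $\hat\alpha$ is the image of $[Y]$, and so $\gen(Y)\geq\gen(\hat\alpha)>g$.
\end{proof}

\end{document}
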